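\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Gaps between multi-way isoperimetric constants]
{Gaps between multi-way isoperimetric constants of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_n$ and $\iota_n$ be the $n$-way edge and symmetric vertex isoperimetric constants of a finite connected vertex-transitive graph. Mimura proved that $\iota_{n+1}\leq (11n+1)\iota_n$, together with a bound of order $n$ for $h_{n+1}/h_n$ when $h_n$ stays below $1$. We remove the dependence on $n$. We show that $\iota_{n+1}\leq 3\iota_n$ always holds, and that $h_{n+1}\leq 3h_n$ holds unless $h_n$ is achieved by a unique partition, which is then a system of imprimitivity. The constant $3$ cannot be lowered below $2$. We also compare the $m$-way and the $n$-way constants with the optimal, linear, dependence on $m/n$, and we prove counterparts for Laplace eigenvalues. These results answer the four questions at the end of Mimura's paper.
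\end{abstract}

\keywords{Multi-way isoperimetric constants; vertex-transitive graphs; imprimitive actions; submodularity}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Gamma=(V,E)$ is a finite simple undirected regular graph of degree $d$, and $N=|V|$. We write $[l]=\{1,\ldots,l\}$. For $A\subseteq V$, the \textit{edge boundary} $\partial A$ is the set of edges between $A$ and $V\setminus A$. The \textit{symmetric vertex boundary} $\delta A$ is the set of all endpoints of these edges. The parts of a partition are always non-empty.

\begin{definition}
Let $2\leq n\leq N$.
\begin{enumerate}[$(1)$]
\item The \textit{$n$-way isoperimetric constant} and the \textit{$n$-way symmetric vertex isoperimetric constant} of $\Gamma$ are
\[
h_n=\min\max_{i\in[n]}\frac{|\partial A_i|}{|A_i|}
\quad\textrm{and}\quad
\iota_n=\min\max_{i\in[n]}\frac{|\delta A_i|}{|A_i|},
\]
where both minima range over the partitions $V=A_1\sqcup\cdots\sqcup A_n$.
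\item We list the eigenvalues of the nonnormalized Laplacian, $(L\varphi)(x)=\sum_{y\sim x}(\varphi(x)-\varphi(y))$, as $0=\lambda_1\leq\lambda_2\leq\cdots\leq\lambda_N$.
\item Let $\Gamma$ be vertex-transitive. A \textit{system of imprimitivity of size $n$} is a partition of $V$ into $n$ parts, called \textit{blocks}, which are permuted by $\mathrm{Aut}(\Gamma)$. Every vertex then has the same number of neighbors outside its own block. We call this number the \textit{outer degree} of the system.
\end{enumerate}
\end{definition}

The outer degree is an integer, and it is positive if $\Gamma$ is connected. The sequences $h_n$, $\iota_n$ and $\lambda_n$ are non-decreasing in $n$. They are related by the higher-order Cheeger inequalities of Lee--Oveis Gharan--Trevisan \cite{LGT}, of which we need only the easy half, $\lambda_n/2\leq h_n$.

For a general connected graph, $h_{n+1}/h_n$ can be arbitrarily large, as one sees by joining $n$ expanders with a few edges; compare \cite{Tanaka}. In answer to a question of K.~Fujiwara, Mimura \cite{Mimura} showed that symmetry limits such gaps. His Main Theorem states that every connected vertex-transitive graph satisfies
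\begin{equation}\label{eq:Mimura}
h_n\geq\frac{h_{n+1}}{10n+h_{n+1}}
\quad\textrm{and}\quad
\iota_n\geq\frac{2\iota_{n+1}}{20n+\iota_{n+1}},
\end{equation}
and hence $\iota_{n+1}\leq(11n+1)\iota_n$. On the way he proved that if $h_{n+1}>2(n+1)h_n$, then every partition achieving $h_n$ is \textit{close to} a system of imprimitivity. He left the following problems open \cite[Section~9]{Mimura}.

\begin{question}[Mimura]\label{que:M}
Consider finite connected vertex-transitive graphs.
\begin{enumerate}[$(1)$]
\item Is there one with $h_{n+1}>2(n+1)h_n$ in which $h_n$ is not achieved by a system of imprimitivity?
\item In the absence of a system of imprimitivity of size $n$, is $h_{n+1}/h_n$ bounded by a constant independent of $n$?
\item Is there an analogue of \eqref{eq:Mimura} for $\lambda_n$ and $\lambda_{n+1}$?
\item How does $\iota_n$ compare directly with $\iota_2$? What can be said for $h_n$ and $\lambda_n$?
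\end{enumerate}
\end{question}

We answer all four. Our main result strengthens both inequalities in \eqref{eq:Mimura} for every $n$.

\begin{mthm}[Main Theorem]\label{thm:A}
Let $\Gamma$ be a finite connected vertex-transitive graph and $2\leq n\leq N-1$. Then
\[
h_n\geq\min\Bigl\{1,\frac{h_{n+1}}{3}\Bigr\}
\quad\textrm{and}\quad
\iota_{n+1}\leq3\iota_n.
\]
Moreover, $h_{n+1}\leq 3h_n$ whenever $h_n$ is not an integer.
\end{mthm}

The assertions on $h_n$ come from an exact description of the graphs with a gap.

\begin{mthm}\label{thm:B}
Let $\Gamma$ be a finite vertex-transitive graph, not necessarily connected, and $2\leq n\leq N-1$. If $h_{n+1}>3h_n$, then exactly one partition of $V$ achieves $h_n$, up to the order of its parts. This partition is a system of imprimitivity, and $h_n$ equals its outer degree.
\end{mthm}

Thus the answer to item $(1)$ of Question~\ref{que:M} is negative, and the answer to item $(2)$ is affirmative with the constant $3$. For instance, $h_{n+1}\leq3h_n$ whenever $n$ does not divide $N$.

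Iterating \eqref{eq:Mimura} bounds $\iota_m/\iota_2$ by a quantity of factorial growth in $m$, and iterating Theorem~\ref{thm:A} gives an exponential bound. The correct order is linear, and this holds for every pair of indices.

\begin{mthm}\label{thm:C}
Let $\Gamma$ be a finite connected vertex-transitive graph and $2\leq n<m\leq N$. Then
\[
\iota_m\leq\frac92\cdot\frac{m-1}{n}\,\iota_n.
\]
Likewise,
\begin{equation}\label{eq:hm}
h_m\leq\frac92\cdot\frac{m-1}{n}\,h_n,
\end{equation}
unless there is a system of imprimitivity of some size $k$, with $n/2<k<m$, whose outer degree is at most $\frac knh_n$. In particular, \eqref{eq:hm} holds whenever $h_n<\frac{n}{m-1}$.
\end{mthm}

The following result answers item $(3)$ and the spectral part of item $(4)$.

\begin{mthm}\label{thm:D}
Let $\Gamma$ be a finite connected vertex-transitive graph and $2\leq n<m\leq N$. Then
\[
\lambda_n\geq\frac{\lambda_{n+1}}{6+\frac{n-1}{n}\lambda_{n+1}}
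\quad\textrm{and}\quad
\min\{1,\lambda_m\}\leq42\Bigl(\frac{m-1}{n}\Bigr)^2\lambda_n.
\]
\end{mthm}

The examples of Section~\ref{sec:ex} show how far these statements are optimal. The orders $m/n$ and $(m/n)^2$ cannot be improved. Neither can the critical values: $1$ in Theorem~\ref{thm:A}, $\frac n{m-1}$ in Theorem~\ref{thm:C} (when $n$ divides $m-1$), and $\frac n{n-1}$, below which $\lambda_n$ bounds $\lambda_{n+1}$, in Theorem~\ref{thm:D}. We do \textit{not} determine the best numerical constants. The best constant in Theorem~\ref{thm:B}, and in the inequality for $\iota_n$ in Theorem~\ref{thm:A}, lies in $[2,3]$. The best constant in Theorem~\ref{thm:C} lies in $[2,9/2]$.

We now discuss related work. To our knowledge, \eqref{eq:Mimura} was the best available comparison of isoperimetric constants for general vertex-transitive graphs. Under the curvature condition $CD(0,\infty)$, which covers abelian Cayley graphs, Liu--Peyerimhoff \cite{LP} proved $\lambda_m\leq Cdm^2\lambda_2$ and $h_m\leq Cdm\sqrt{\log m}\,h_2$. (Their $h_m$ is the smaller quantity defined by disjoint sets in place of partitions.) Since $h_m\leq d$ and $\lambda_m\leq 2d$, Theorems~\ref{thm:C} and~\ref{thm:D} give such bounds for all connected vertex-transitive graphs, without the logarithm.

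Our proofs of Theorems~\ref{thm:A}--\ref{thm:C} do not use the results of \cite{Mimura}, but they share its starting point, which is credited there to Fujiwara: compare an optimal partition with its translates. Obtaining blocks from submodularity goes back to the atoms of Mader \cite{Mader} and Watkins \cite{Watkins}; see also \cite{Hamidoune, DM}. The sets we use are a variant, with a size threshold, of the extreme sets of Watanabe--Nakamura \cite{WN}. Uncrossing a cover into a partition is standard in graph partitioning \cite{Bansal, LM}.

Theorem~\ref{thm:D} is an adaptation of a known method. Universal eigenvalue inequalities for homogeneous manifolds are due to Li \cite{Li} and Cheng--Yang \cite{CY}. Kobayashi \cite{Kobayashi} carried the latter over to arc-transitive graphs, and Hua--Yadin \cite{HY} treated Dirichlet eigenvalues on Cayley graphs of infinite amenable groups. We follow Kobayashi's argument, and we replace arc-transitivity by an estimate of the kind used by Hua and Yadin.

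\medskip
\noindent\textbf{Plan of the proofs of Theorems~\ref{thm:A}--\ref{thm:C}.}
The two kinds of boundary are treated together, as symmetric submodular functions.

\noindent\textbf{Step~1.} We introduce \textit{extreme sets}. Such a set can be added to, or removed from, another set without increasing the boundary, provided that the overlap is large, or small, respectively. Its translates fall into \textit{clusters}, which are permuted by $\mathrm{Aut}(\Gamma)$.

\noindent\textbf{Step~2.} Assume that there is a gap, and take an extreme set inside the smallest part of an optimal $n$-partition. No translate of it can be inserted as an $(n+1)$-st part. This forces each translate to lie mostly in a single part, its \textit{home}. All translates in a cluster turn out to have the same home.

\noindent\textbf{Step~3.} We show that the clusters are precisely the parts of the optimal partition. Theorems~\ref{thm:B} and~\ref{thm:A} follow.

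\noindent\textbf{Step~4.} We build an $m$-partition from the translates of one set of size about $N/m$. An extreme set supplies either such a set or a block. This proves Theorem~\ref{thm:C}.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:spec}, which is independent of the four steps, proves Theorem~\ref{thm:D}. Section~\ref{sec:ex} contains the examples. Sections~\ref{sec:step1}--\ref{sec:step4} carry out the steps in order. Section~\ref{sec:ve} treats edge-transitive and primitive graphs, and Section~\ref{sec:que} lists what remains open.

\section{Universal inequalities for eigenvalues}\label{sec:spec}

We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:Yang}
Let $\Gamma$ be a finite connected vertex-transitive graph with $N\geq 2$. For every $z>0$,
\begin{equation}\label{eq:Yang}
\sum_{i=1}^N(z-\lambda_i)_+^2\,(1-\lambda_i)\leq\sum_{i=1}^N(z-\lambda_i)_+\,(4\lambda_i+\lambda_2).
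\end{equation}
\end{lemma}

\begin{proof}
The orthogonal projection onto the $\lambda_2$-eigenspace commutes with $\mathrm{Aut}(\Gamma)$, so its diagonal is constant. Rescaling an orthonormal basis of this eigenspace therefore gives a map $F\colon V\to\mathbb R^q$ with $LF=\lambda_2F$ and $|F(x)|=1$ for all $x$. Put
\[
\omega(x,y)=|F(x)-F(y)|^2=2\langle F(x),F(x)-F(y)\rangle.
\]
Then $\sum_{y\sim x}\omega(x,y)=2\lambda_2$ for every $x$. In particular, $\omega\leq2\lambda_2$ on each edge.

Let $\varphi_1,\ldots,\varphi_N$ be a real orthonormal basis with $L\varphi_i=\lambda_i\varphi_i$, and set
\[
c_{ij}=\Bigl|\sum_{x}F(x)\varphi_i(x)\varphi_j(x)\Bigr|^2,\qquad
\mathcal E_i=\sum_{\{x,y\}\in E}\omega(x,y)(\varphi_i(x)-\varphi_i(y))^2.
\]
We have $c_{ij}=c_{ji}\geq 0$ and $0\leq\mathcal E_i\leq2\lambda_2\lambda_i$. The function $D_i=(L-\lambda_i)(F\varphi_i)$ is given by $D_i(x)=\sum_{y\sim x}(F(x)-F(y))\varphi_i(y)$. By Parseval's identity,
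\begin{align}
\sum_j(\lambda_j-\lambda_i)c_{ij}
&=\sum_x\langle D_i(x),F(x)\rangle\varphi_i(x)
=\sum_{\{x,y\}\in E}\omega(x,y)\varphi_i(x)\varphi_i(y)\notag\\
&=\lambda_2-\tfrac12\mathcal E_i\geq\lambda_2(1-\lambda_i).\label{eq:first}
\end{align}
Next, write $D_i=\lambda_2F\varphi_i+B_i$, where $B_i(x)=\sum_{y\sim x}(F(x)-F(y))(\varphi_i(y)-\varphi_i(x))$. The Cauchy--Schwarz inequality gives $|B_i(x)|^2\leq2\lambda_2\sum_{y\sim x}(\varphi_i(y)-\varphi_i(x))^2$. Hence
\begin{equation}\label{eq:second}
\sum_j(\lambda_j-\lambda_i)^2c_{ij}=\sum_x|D_i(x)|^2
=\lambda_2^2-\lambda_2\mathcal E_i+\sum_x|B_i(x)|^2\leq\lambda_2(\lambda_2+4\lambda_i).
\end{equation}

Let $I=\{i:\lambda_i<z\}$. As in \cite{HS}, we have
\[
\sum_{i\in I}\sum_{j=1}^N(z-\lambda_i)(z-\lambda_j)(\lambda_j-\lambda_i)c_{ij}\leq0,
\]
because the terms with $j\in I$ cancel in pairs and the others are non-positive. Substitute $z-\lambda_j=(z-\lambda_i)-(\lambda_j-\lambda_i)$, apply \eqref{eq:first} and \eqref{eq:second}, and divide by $\lambda_2>0$.
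\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:D}$]
Let $\mu=\frac1n\sum_{i\leq n}\lambda_i$, so that $\mu\leq\frac{n-1}n\lambda_n<\lambda_{n+1}$. For the first inequality, it suffices to show that $(1-\mu)\lambda_{n+1}\leq6\lambda_n$. We may assume that $\mu<1$. Take $z=\lambda_{n+1}$ in \eqref{eq:Yang}. By Chebyshev's sum inequality and convexity, the left-hand side is at least $n(1-\mu)(z-\mu)^2$. By Chebyshev's inequality again, the right-hand side is at most $n(z-\mu)(4\mu+\lambda_2)$. Therefore $(1-\mu)z\leq5\mu+\lambda_2\leq6\lambda_n$.

For the second inequality we use the Riesz mean $R(z)=\sum_i(z-\lambda_i)_+^2$, following Harrell--Hermi \cite{HH}. It is positive and continuously differentiable for $z>0$. In \eqref{eq:Yang}, use $1-\lambda_i\geq1-z$ on the left and $4\lambda_i=4z-4(z-\lambda_i)$ on the right. We obtain $(5-z)R(z)\leq\frac12(4z+\lambda_2)R'(z)$, and so
\[
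\frac{R'(z)}{R(z)}\geq\frac{10}{4z+\lambda_2}-\frac12.
\]
Thus $Q(z)=e^{z/2}R(z)(4z+\lambda_2)^{-5/2}$ is non-decreasing. Let $z=\min\{1,\lambda_m\}$. We may assume that $z>6\lambda_n$. Since $R(6\lambda_n)\geq25n\lambda_n^2$ and $R(z)\leq(m-1)z^2$, we have
\[
\frac{n}{125\sqrt{\lambda_n}}\leq Q(6\lambda_n)\leq Q(z)\leq\frac{\sqrt e\,(m-1)}{32\sqrt z}.
\]
It remains to note that $e\cdot(125/32)^2<42$.
\end{proof}

\section{Examples on optimality}\label{sec:ex}

\subsection*{Orders and constants}
For $2\leq k\leq N$, the cycle $C_N$ and the complete graph $K_N$ satisfy
\[
h_k(C_N)=\frac2{\lfloor N/k\rfloor}\quad\textrm{and}\quad\iota_k(K_N)=\frac N{\lfloor N/k\rfloor}.
\]
For fixed $n<m$, as $N\to\infty$, the ratios $h_m(C_N)/h_n(C_N)$ and $\iota_m(K_N)/\iota_n(K_N)$ tend to $m/n$. The ratio $\lambda_m(C_N)/\lambda_n(C_N)$ tends to $(\lfloor m/2\rfloor/\lfloor n/2\rfloor)^2$. So the orders in Theorems~\ref{thm:C} and~\ref{thm:D} are optimal.

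Now suppose that $n$ divides $m-1$, and take $N=2m-1$. Then
\[
\frac{h_m(C_N)}{h_n(C_N)}=\frac{\iota_m(K_N)}{\iota_n(K_N)}=2\cdot\frac{m-1}n.
\]
Here $h_n(C_N)=\frac n{m-1}$. An exceptional system as in Theorem~\ref{thm:C} would have to have size $m-1$, which does not divide $N$. Hence $9/2$ cannot be lowered below $2$. The case $m=n+1$ shows, for every $n$, that $3$ cannot be lowered below $2$ in Theorem~\ref{thm:B} or in the inequality for $\iota_n$ in Theorem~\ref{thm:A}.

\subsection*{Critical values}
The next two families are variants of the examples in \cite[Section~3]{Mimura}. Each graph consists of $k$ disjoint cliques of the same size $w\geq 2$, together with a perfect matching between different cliques. Deleting edges does not increase eigenvalues, so $\lambda_{k+1}\geq w$ and $h_{k+1}\geq w/2$.

First let $k=m-1$ be a multiple of $n$, and let $V=(\mathbb Z/k\mathbb Z)\times\{+,-\}\times[M]$. The cliques are the fibers of the first coordinate, and $(i,+,\alpha)$ is matched with $(i+1,-,\alpha)$. This graph is connected and vertex-transitive. Grouping the cliques into $n$ equal arcs gives $h_n\leq\frac n{m-1}$, whereas $h_m\geq M$. So at $h_n=\frac{n}{m-1}$ there is no bound for $h_m$ in terms of $n$, $m$ and $h_n$. For $m=n+1$ this is Mimura's critical value $1$.

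Secondly let $k=n$, and let $V=\{(i,j,\alpha):i,j\in[n],\ i\neq j,\ \alpha\in[M]\}$ with $M\geq 2$. The cliques are again the fibers of the first coordinate, and $(i,j,\alpha)$ is matched with $(j,i,\alpha)$. This graph is also connected and vertex-transitive. A function equal to $\xi_i$ on the $i$-th clique has Rayleigh quotient
\[
\frac{\sum_{i<j}(\xi_i-\xi_j)^2}{(n-1)\sum_i\xi_i^2}\leq\frac n{n-1}.
\]
Hence $\lambda_n\leq\frac n{n-1}$, whereas $\lambda_{n+1}\geq(n-1)M$. So the coefficient $\frac{n-1}n$ in Theorem~\ref{thm:D} cannot be decreased, whatever constant replaces $6$.

\section{Step~1: extreme sets and their clusters}\label{sec:step1}

From here to Section~\ref{sec:step4}, the graph $\Gamma$ is vertex-transitive. A \textit{translate} of a set is its image under an automorphism. We let $f(X)$ stand for either $|\partial X|$ or $|\delta X|$, and accordingly we let $\eta_n$ stand for $h_n$ or $\iota_n$. The function $f$ is non-negative and invariant under automorphisms, and it satisfies $f(\emptyset)=0$ and $f(V\setminus X)=f(X)$.

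\begin{lemma}\label{lem:sub}
For all $X,Y\subseteq V$,
\begin{align}
f(X\cap Y)+f(X\cup Y)&\leq f(X)+f(Y),\label{eq:sub}\\
f(X\setminus Y)+f(Y\setminus X)&\leq f(X)+f(Y).\label{eq:posi}
\end{align}
\end{lemma}

\begin{proof}
Say that $X$ \textit{cuts} a non-empty set $e$ if $e$ meets both $X$ and $V\setminus X$. The indicator of this event is $\mathbf 1[e\cap X\neq\emptyset]+\mathbf 1[e\setminus X\neq\emptyset]-1$, and each of these terms satisfies \eqref{eq:sub} as a function of $X$. Now $|\partial X|$ counts the edges cut by $X$, and $|\delta X|$ counts the vertices whose closed neighborhood is cut by $X$. This proves \eqref{eq:sub}. Applying it to $X$ and $V\setminus Y$ gives \eqref{eq:posi}.
\end{proof}

\begin{definition}
Let $v>0$ be a real number. A set $S\subseteq V$ is \textit{$v$-extreme} if $|S|\geq v$, and $f(X)>f(S)$ for every proper subset $X\subsetneq S$ with $|X|\geq v$.
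\end{definition}

Every set $A$ with $|A|\geq v$ contains a $v$-extreme set $S$ with $f(S)\leq f(A)$. Indeed, take a smallest minimizer of $f$ among the subsets of $A$ of size at least $v$. Translates of $v$-extreme sets are $v$-extreme.

\begin{lemma}\label{lem:ext}
Let $T$ be $v$-extreme and $X\subseteq V$.
\begin{enumerate}[$(1)$]
\item If $|T\cap X|\geq v$, then $f(X\cup T)\leq f(X)$, strictly unless $T\subseteq X$.
\item If $|T\setminus X|\geq v$, then $f(X\setminus T)\leq f(X)$, strictly unless $T\cap X=\emptyset$.
\item If a translate $T'$ of $T$ meets $T$, then $|T\cap T'|>|T|-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(1)$ we have $f(T\cap X)\geq f(T)$, strictly unless $T\subseteq X$; now use \eqref{eq:sub}. Item $(2)$ follows in the same way from \eqref{eq:posi}. If $(3)$ fails, then $|T'\setminus T|=|T\setminus T'|\geq v$. By $(2)$ we get $f(T'\setminus T)<f(T')$, although $T'$ is $v$-extreme.
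\end{proof}

Let $S$ be a non-empty set. Call two translates of $S$ equivalent if they are joined by a chain of translates in which consecutive members intersect. The union of an equivalence class is a \textit{cluster} of $S$. The clusters form a partition of $V$, and $\mathrm{Aut}(\Gamma)$ permutes them transitively. In particular, they all have the same size and the same value of $f$.

\begin{lemma}\label{lem:cluster}
Let $W$ be a cluster of $S$.
\begin{enumerate}[$(1)$]
\item For every $X\subseteq V$, the average of $|T\cap X|/|S|$ over the translates $T\subseteq W$ of $S$ equals $|W\cap X|/|W|$.
\item We have $f(W)/|W|\leq f(S)/|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, every vertex lies in the same number $r$ of translates. So if $T_1,\ldots,T_q$ are the translates contained in $W$, then $\sum_j\chi_{T_j}=r\chi_W$ and $q|S|=r|W|$. This gives $(1)$.

For $(2)$, repeatedly replace two members of the list $T_1,\ldots,T_q$, neither of which contains the other, by their intersection and their union. This preserves the sum of the characteristic functions, and by \eqref{eq:sub} it does not increase the sum of the values of $f$. The sum of the squared sizes increases strictly, so the process ends with a chain. That chain must consist of $r$ copies of $W$ and some empty sets. Hence $rf(W)\leq qf(S)$.
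\end{proof}

The following observation accounts for the absence of exceptions in our results on $\iota_n$.

\begin{lemma}\label{lem:mono}
Let $\Gamma$ be connected, and let $W$ be a block of a system of imprimitivity of size at least $2$. Then $|\delta X|\leq|\delta W|$ for every $X\subseteq W$.
\end{lemma}

\begin{proof}
The outer degree is positive. Hence $\delta W$ consists of all vertices of $W$ and all of their neighbors, and so it contains $\delta X$.
\end{proof}

\section{Step~2: every cluster has a home}\label{sec:step2}

In this section and the next one, we fix $2\leq n\leq N-1$, write $\eta=\eta_n$, and assume that
\begin{equation}\label{eq:gap}
\eta_{n+1}>3\eta>0.
\end{equation}
Let $t=3\eta$. Call a set $X$ \textit{thin} if it is non-empty and $f(X)\leq t|X|$. A disjoint union of thin sets is thin, so \eqref{eq:gap} implies the following:
\[
(\ast)\qquad\textrm{$V$ has no partition into more than $n$ thin sets.}
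\]

Fix any partition $V=A_1\sqcup\cdots\sqcup A_n$ achieving $\eta$, numbered so that $a=|A_1|$ is the smallest size of a part. Put $v=a/3$. Choose a $v$-extreme set $S\subseteq A_1$ with $f(S)\leq f(A_1)$, and put $s=|S|$. Then
\[
v\leq s\leq3v\quad\textrm{and}\quad f(S)\leq\eta a=tv.
\]
In particular, $S$ is thin.

\begin{lemma}\label{lem:small}
If $|X|\leq v$, then $f(X)\geq t|X|$.
\end{lemma}

\begin{proof}
Otherwise $X$ is thin and $f(X)\leq tv=\eta a$. For each $i$ we then have $|A_i\setminus X|\geq\frac23|A_i|$. By \eqref{eq:posi}, we also have $f(A_i\setminus X)\leq f(A_i)+f(X)\leq2\eta|A_i|$. So $X,A_1\setminus X,\ldots,A_n\setminus X$ are all thin, contrary to $(\ast)$.
\end{proof}

\begin{lemma}\label{lem:home}
For every translate $T$ of $S$, there is $i\in[n]$ with $|T\setminus A_i|<(s-v)/2$.
\end{lemma}

\begin{proof}
Since $T$ is thin, $(\ast)$ provides an index $i$ for which $A_i\setminus T$ is not thin. If this set is empty, then $T=A_i$ and $s=3v$, because $s\leq a\leq|A_i|$. The assertion then holds. So assume that it is non-empty, and put $r=|T\setminus A_i|$. We have
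\begin{equation}\label{eq:fail}
f(A_i\setminus T)>t\,(|A_i|-s+r).
\end{equation}

Suppose that $r\geq v$. Then the right-hand side of \eqref{eq:fail} is at least $t(|A_i|-2v)\geq\eta|A_i|$. By Lemma~\ref{lem:ext}$(2)$, the left-hand side is at most $f(A_i)\leq\eta|A_i|$. This is a contradiction.

Thus $r<v$, and Lemma~\ref{lem:small} gives $f(T\setminus A_i)\geq tr$. By \eqref{eq:posi},
\[
f(A_i\setminus T)\leq f(A_i)+f(T)-f(T\setminus A_i)\leq t\Bigl(\frac{|A_i|}3+v-r\Bigr).
\]
Comparing this with \eqref{eq:fail}, we obtain $2r<s+v-\frac23|A_i|\leq s-v$.
\end{proof}

The index in Lemma~\ref{lem:home} satisfies $|T\cap A_i|>(s+v)/2$, so it is unique. We call it the \textit{home} of $T$. If $T$ has home $i$, then
\begin{equation}\label{eq:home}
|T\cap A_i|\geq v,\quad\textrm{and hence}\quad|T\setminus A_j|\geq v\ \textrm{ for all }j\neq i.
\end{equation}

\begin{proposition}\label{prop:home}
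Let $W$ be a cluster of $S$.
\begin{enumerate}[$(1)$]
\item All translates of $S$ in $W$ have the same home $i$, which we call the home of $W$. Moreover, $|W\setminus A_i|<|W|/3$.
\item There are at most $n$ clusters, and $|W|<3a/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$ Let $T$ and $T'$ be translates with homes $i\neq j$. Every vertex lies outside $A_i$ or outside $A_j$. Therefore
\[
|T\cap T'|\leq|T\setminus A_i|+|T'\setminus A_j|<s-v.
\]
By Lemma~\ref{lem:ext}$(3)$, the sets $T$ and $T'$ are disjoint. So the home is constant on each cluster. Lemma~\ref{lem:cluster}$(1)$ now gives $|W\setminus A_i|/|W|<(s-v)/(2s)\leq1/3$.

$(2)$ The clusters are thin by Lemma~\ref{lem:cluster}$(2)$, so $(\ast)$ bounds their number. The cluster containing $S$ has home $1$, whence $\frac23|W|<|A_1|=a$.
\end{proof}

\section{Step~3: proofs of Theorems~\ref{thm:B} and~\ref{thm:A}}\label{sec:step3}

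We keep the setting of Section~\ref{sec:step2}.

\begin{lemma}\label{lem:onto}
Every $j\in[n]$ is the home of a cluster.
\end{lemma}

\begin{proof}
Suppose that $j$ is not. Then, by \eqref{eq:home}, Lemma~\ref{lem:ext}$(2)$ applies to every translate of $S$ and every subset of $A_j$. Let $U$ be a union of clusters. Removing from $A_j$ the translates contained in $U$, one at a time, we get $f(A_j\setminus U)\leq f(A_j)$. The same argument for $V\setminus U$ gives $f(A_j\cap U)\leq f(A_j)$.

By Proposition~\ref{prop:home}, each cluster $W$ meets $A_j$ in fewer than $|W|/3<|A_j|/2$ vertices. Hence we can choose $U$ with
\[
\tfrac13|A_j|\leq|A_j\cap U|\leq\tfrac23|A_j|.
\]
Indeed, if one cluster contains at least a third of $A_j$, we take that cluster. Otherwise we add clusters one at a time until a third is reached. Now $A_j\cap U$ and $A_j\setminus U$ are both thin. Together with the other $A_i$, they contradict $(\ast)$.
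\end{proof}

\begin{proposition}\label{prop:rigid}
Under \eqref{eq:gap}, every partition achieving $\eta_n$ is a system of imprimitivity.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:home}$(2)$ and Lemma~\ref{lem:onto}, there are exactly $n$ clusters. We may label them $W_1,\ldots,W_n$ so that $W_i$ has home $i$.

Fix $i$. Starting from $A_i$, first add the translates of $S$ contained in $W_i$, one at a time. Then remove all the other translates, one at a time. The final set is $W_i$. By \eqref{eq:home}, Lemma~\ref{lem:ext}$(1)$ applies at each addition. Lemma~\ref{lem:ext}$(2)$ applies at each removal, since the current set lies in $A_i\cup W_i$ and the removed translate is disjoint from $W_i$. Consequently,
\begin{equation}\label{eq:strict}
f(W_i)\leq f(A_i),\quad\textrm{with equality only if }A_i=W_i.
\end{equation}

The clusters form an $n$-partition whose parts have equal sizes and equal values of $f$. By the definition of $\eta$, it follows that $f(W_i)\geq\eta N/n$ for all $i$. Thus
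\[
\eta N/n\leq f(W_1)\leq f(A_1)\leq\eta a.
\]
Since $\eta>0$ and $A_1$ is a smallest part, all parts have size $N/n$. Then $f(A_i)\leq\eta N/n\leq f(W_i)$ for all $i$, and \eqref{eq:strict} gives $A_i=W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:B}$]
If $h_n=0<h_{n+1}$, then $\Gamma$ has exactly $n$ components, and they form the only partition achieving $h_n$. Let $h_n>0$. By Proposition~\ref{prop:rigid}, every partition achieving $h_n$ is a system of imprimitivity, and its outer degree is then $h_n$. Suppose that there are two such partitions. Their common refinement has more than $n$ parts, and every vertex has at most $2h_n$ neighbors outside its own part. This gives $h_{n+1}\leq2h_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:A}$]
If $h_{n+1}>3h_n$, then Theorem~\ref{thm:B} and connectedness show that $h_n$ is a positive integer. This proves both assertions on $h_n$.

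Suppose that $\iota_{n+1}>3\iota_n$. Connectedness gives $\iota_n>0$, so by Proposition~\ref{prop:rigid} a system of imprimitivity achieves $\iota_n$. Its blocks have at least two vertices, because $n<N$. Split one block $W$ into sets of sizes $\lfloor|W|/2\rfloor$ and $\lceil|W|/2\rceil$. Both sizes are at least $|W|/3$. By Lemma~\ref{lem:mono}, each of the two sets $X$ satisfies $|\delta X|\leq\iota_n|W|\leq3\iota_n|X|$. Hence $\iota_{n+1}\leq3\iota_n$, a contradiction.
\end{proof}

\section{Step~4: comparison of distant indices}\label{sec:step4}

We now drop assumption \eqref{eq:gap}. The first lemma turns one small set into a partition.

\begin{lemma}\label{lem:pack}
Let $m\geq2$, and let $S\subseteq V$ be a non-empty set with $\sigma=(m-1)|S|/N<1$. Then
\[
\eta_m\leq\frac1{1-\sigma}\cdot\frac{f(S)}{|S|}.
\]
\end{lemma}

\begin{proof}
Put $s=|S|$ and $w=(1-\sigma)s$. Consider families $\mathcal D$ of pairwise disjoint non-empty sets $P$ with $|P|\leq s$ and $f(P)\leq f(S)$. Choose one that maximizes the weight $\sum_{P\in\mathcal D}(|P|-w)$, and let $U$ be its union. Every member has size at least $w$, since otherwise we could discard it.

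Let $T$ be a translate of $S$, and append it to $\mathcal D$. Whenever two members $P$ and $P'$ of the list intersect, \eqref{eq:posi} gives $f(P\setminus P')\leq f(P)$ or $f(P'\setminus P)\leq f(P')$. Replace $P$ by $P\setminus P'$, or $P'$ by $P'\setminus P$, accordingly. This keeps the union and decreases the sum of the sizes, so the process stops. After discarding empty sets, we have a family of the kind considered, with union $U\cup T$ and at most $|\mathcal D|+1$ members. Its weight is at least that of $\mathcal D$ plus $|T\setminus U|-w$. Hence $|T\setminus U|\leq w$.

Averaging over all translates $T$, we get $s(1-|U|/N)\leq w$. That is, $|U|\geq\sigma N=(m-1)s$. So $\mathcal D$ has at least $m-1$ members. Choose $m-1$ of them; each satisfies $f(P)/|P|\leq f(S)/w$. The complement $P_0$ of their union satisfies $|P_0|\geq(1-\sigma)N>0$ and $f(P_0)\leq(m-1)f(S)$. Therefore $f(P_0)/|P_0|\leq\sigma f(S)/w$, and these $m$ sets form the required partition.
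\end{proof}

\begin{lemma}\label{lem:block}
Let $S$ be $v$-extreme with $|S|\geq2v$, and let $W$ be the cluster containing $S$. Then $|W|<2|S|$ and $f(W)\leq f(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext}$(3)$, intersecting translates share more than $|S|/2$ vertices. Hence two translates that meet a third one also meet each other. It follows that every translate $T\subseteq W$ satisfies $|T\cap S|>|S|/2\geq v$. Lemma~\ref{lem:cluster}$(1)$ with $X=S$ gives $|S|/|W|>1/2$. Adding these translates to $S$ one at a time, we get $f(W)\leq f(S)$ from Lemma~\ref{lem:ext}$(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:C}$]
Let $A$ be a smallest part of a partition achieving $\eta_n$. Then $|A|\leq N/n$ and $f(A)\leq\eta_n|A|$. Put $v=\frac N{3(m-1)}$. If $|A|<v$, then Lemma~\ref{lem:pack} gives $\eta_m\leq\frac32\eta_n$, which suffices. Otherwise, choose a $v$-extreme set $S\subseteq A$ with
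\[
f(S)\leq f(A)\leq\eta_nN/n.
\]

Suppose first that $|S|<2v$. Then $\sigma=(m-1)|S|/N$ lies in $[\frac13,\frac23)$, so $\sigma(1-\sigma)\geq\frac29$. By Lemma~\ref{lem:pack},
\[
\eta_m\leq\frac{(m-1)f(S)}{\sigma(1-\sigma)N}\leq\frac92\cdot\frac{m-1}n\,\eta_n.
\]

Suppose next that $|S|\geq2v$. Let $W$ be the cluster containing $S$, and let $k=N/|W|$ be the number of clusters. By Lemma~\ref{lem:block}, we have $2v\leq|W|<2N/n$ and $f(W)\leq\eta_nN/n$. In other words,
\[
\frac n2<k\leq\frac32(m-1)\quad\textrm{and}\quad\frac{f(W)}{|W|}\leq\frac kn\,\eta_n.
\]
In particular $k\geq2$, and the clusters form a system of imprimitivity. If $k\geq m$, then $\eta_m\leq\eta_k\leq\frac32\cdot\frac{m-1}n\eta_n$, and we are done.

There remains the case $k<m$. For the edge boundary, the clusters form the exceptional system in the statement. Its outer degree is at least $1$, so this case requires $h_n\geq n/k\geq n/(m-1)$. For the symmetric vertex boundary, this case cannot occur. Indeed, $k<N$ gives $|W|\geq2$, and so $|S|\geq2$ by Lemma~\ref{lem:block}. Deleting one vertex from $S$ leaves a set $X$ with $|X|\geq|S|/2\geq v$. By Lemmas~\ref{lem:mono} and~\ref{lem:block}, we have $f(X)\leq f(W)\leq f(S)$. This is impossible, since $S$ is $v$-extreme.
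\end{proof}

\section{Remark on edge-transitive and primitive graphs}\label{sec:ve}

For connected graphs that are both vertex- and edge-transitive, Mimura proved $h_{n+1}\leq(10n+1)h_n$ \cite[Section~8]{Mimura}. In this class our inequalities hold without exception.

\begin{corollary}
Let $\Gamma$ be a finite connected vertex-transitive graph. Suppose that $\Gamma$ is edge-transitive, or that $\mathrm{Aut}(\Gamma)$ acts primitively on $V$. Then, for all $2\leq n<m\leq N$,
\[
h_{n+1}\leq3h_n\quad\textrm{and}\quad h_m\leq\frac92\cdot\frac{m-1}n\,h_n.
\]
\end{corollary}

\begin{proof}
If one of the inequalities fails, then Theorem~\ref{thm:B} or Theorem~\ref{thm:C} provides a system of imprimitivity of some size $k$ with $2\leq k<N$. This is impossible for a primitive action. In the edge-transitive case, some edge joins two different blocks, and hence every edge does. So the outer degree is $d$. Theorem~\ref{thm:B} then gives $h_n=d\geq h_{n+1}$, and Theorem~\ref{thm:C} gives $\frac{m-1}nh_n\geq d\geq h_m$. In either case the inequality in question holds after all.
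\end{proof}

\section{Further questions}\label{sec:que}

\begin{question}
Consider finite connected vertex-transitive graphs.
\begin{enumerate}[$(1)$]
\item Can the constants $3$ and $9/2$ in Theorems~$\ref{thm:A}$--$\ref{thm:C}$ be replaced by $2$? We know of no graph with a ratio worse than those in Section~$\ref{sec:ex}$.
\item Does $h_{n+1}/h_n$ tend to $1$, uniformly over these graphs, as $n\to\infty$ and $h_n\to0$?
\item What is the best constant that can replace $6$ in Theorem~$\ref{thm:D}$? Long cycles with $n=3$ show that it is at least $4$.
\end{enumerate}
\end{question}

\end{document}
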